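\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}

\title{Robust Testability of Tensor Products by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viderman (arXiv 2011, RSA 2015) proved that for every linear code $C$ and every $m\ge 3$, the plane tester for the tensor power $C^m$ has robustness at least $\delta(C)^m/(2m^2)$. Chiesa, Manohar and Shinkar (ToC 2020) then gave a simpler proof, with the bound $\delta(C)^m/12$. Both proofs remove the planes that are involved in many inconsistencies, check that enough planes survive, and extend the survivors to a codeword.

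In this paper we give a shorter proof, in which no plane is removed and the codeword is given by one formula. We sort the planes of one direction by reliability, bring a generator matrix of $C$ to reduced echelon form in that order, and re-encode from the pivot planes. The proof has no case analysis, works over every field, and gives the stronger bound $\delta(C)^{m-1}/6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A code is locally testable if a small random view of a word suffices to tell codewords from words that are far from the code. The tester is robust if the view of a far word is, on average, itself far from every view of a codeword. Robust testers are useful because they can be composed.

Tensor products are a general source of such codes. For a linear code $C\subseteq\F^n$, the code $C^m$ consists of the $m$-dimensional arrays all of whose axis-parallel lines belong to $C$. The \emph{plane tester} of Ben-Sasson and Sudan \cite{BS06} views a random axis-parallel hyperplane of the array. For $m=2$ it need not be robust \cite{Val05}. For $m\ge3$, Ben-Sasson and Sudan adapted an argument of Raz and Safra \cite{RS97} to show that it is robust when the relative distance $\delta(C)$ is close enough to $1$. Viderman \cite{Vid11} removed this assumption and proved robustness $\delta(C)^m/(2m^2)$ for every linear code. The resulting testability of tensor codes is still in use, for example in \cite{ABGNV26}. Chiesa, Manohar and Shinkar \cite{CMS20} improved the bound to $\delta(C)^m/12$, and theirs is the simplest earlier proof that we know.

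These three proofs share a plan. Every plane is decoded to a nearest codeword, and the conflicts between the decoded planes are recorded in a graph \cite{BS06,CMS20} or in a binary array \cite{Vid11}. Then one
\begin{enumerate}
\item shows that every conflict involves a ``heavy'' plane, which has many conflicts;
\item bounds the number of heavy planes and removes them;
\item shows that what remains is a codeword of a punctured tensor code, and that it extends uniquely to $C^m$ if few planes were removed;
\item treats separately the case in which there are too many conflicts for this to work.
\end{enumerate}

In this paper we ask whether the nearby codeword can be written down directly, and we show that it can. We keep the count behind the first step. It assigns weights $\alpha_i$ and $\beta_j$ to the planes of two directions, so that planes $i$ and $j$ can conflict only if $\alpha_i+\beta_j$ is large. Once the weights are sorted, the pairs for which $\alpha_i+\beta_j$ is small form a staircase. Removing heavy planes amounts to cutting a rectangle out of this staircase, and our observation is that this is unnecessary. Encoding with an echelon basis computes each coordinate from coordinates that come no later, so it never leaves the staircase. One linear identity, Equation~\eqref{eq:identity}, and one average then replace Steps 2--4.

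The ingredients have the following sources. The count, Equation~\eqref{eq:conflict}, is not new: it is the Raz--Safra argument, as used in \cite{BS06} and in the Main Lemma of \cite{Vid11}. Passing from the tested word to its decoded versions by the triangle inequality is standard (see, e.g., \cite[Appendix A]{DELLM21}). Re-encoding from the most reliable independent positions is the first step of the soft-decision decoders of Dorsch \cite{Dor74} and of Fossorier and Lin \cite{FL95}. Triangular bases are likewise a classical tool for polynomial interpolation on staircases \cite{DF14}. Our contribution is to use this re-encoding in the analysis of the plane tester, which to our knowledge has not been done before. The proof does not rely on any result of these papers.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:results} states the results. The main theorem is proved in Section~\ref{sec:proof}, and its corollary on local testability in Section~\ref{sec:aux}.

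\section{Preliminaries}\label{sec:prelim}

Let $\F$ be a finite field and let $[n]=\{1,\dots,n\}$. For two words $u,v$ of the same length, $\Delta(u,v)$ is the number of coordinates where they differ, and $\delta(u,v)$ is the fraction of such coordinates. A code is a nonzero linear subspace $C\subseteq\F^n$. Its distance $\Delta(C)$ is the least value of $\Delta(u,v)$ over distinct $u,v\in C$, and $\delta(C)=\Delta(C)/n$. We put $\delta(u,C)=\min_{c\in C}\delta(u,c)$. Restrictions to a set $I$ of coordinates are written $u|_I$ and $C|_I$.

\subsection{Tensor Product Codes}

We regard a word of $\F^{n^m}$ as a function on $[n]^m$. A \emph{line in direction $b$} is a set of $n$ points obtained by fixing all coordinates except the $b$-th. The \emph{$(b,i)$-plane} is the set of points whose $b$-th coordinate is $i$, and $M|_{(b,i)}$ is the restriction of the word $M$ to it. The code $C^m=C\otimes\cdots\otimes C$ consists of the words whose restriction to every line is in $C$. It is invariant under permutations of the axes.

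We use the standard bound $\Delta(C^t)\ge\Delta(C)^t$. It follows by induction on $t$: a nonzero word of $C^t$ has a nonzero line in direction $1$, so at least $\Delta(C)$ of its $(1,i)$-planes are nonzero words of $C^{t-1}$.

\subsection{Local Testability and Robustness}

A \emph{$q$-query tester} for a code $C$ is a distribution $\D$ on sets of at most $q$ coordinates.

\begin{definition}[Strong LTCs]
We call $C$ a \emph{$(q,\sigma)$-strong LTC} if some $q$-query tester $\D$ satisfies $\Pr_{I\sim\D}\bigl[w|_I\notin C|_I\bigr]\ge\sigma\cdot\delta(w,C)$ for every word $w$.
\end{definition}

\begin{definition}[Robustness]
We write $\rho^{\D}(C)\ge\rho$, and say that $\D$ has \emph{robustness} at least $\rho$, if $\E_{I\sim\D}\bigl[\delta(w|_I,C|_I)\bigr]\ge\rho\cdot\delta(w,C)$ for every word $w$.
\end{definition}

\section{Main Results}\label{sec:results}

\begin{definition}[Plane Tester]
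Let $3\le k\le m$. The \emph{plane tester} for $C^m$ with $k$ directions chooses $b\in[k]$ and $i\in[n]$ uniformly and independently, and views the $(b,i)$-plane.
\end{definition}

The tester of \cite{BS06} has $k=m$. In the May 2011 version of \cite{Vid11}, the definition has $k=3$ while the analysis averages over all $m$ directions. Our statement covers both.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $C\subseteq\F^n$ be a linear code, let $3\le k\le m$, and let $\D$ be the plane tester for $C^m$ with $k$ directions. Every $M\in\F^{n^m}$ satisfies
\begin{equation}\label{eq:main}
\E_{b\in[k],\,i\in[n]}\Bigl[\delta\bigl(M|_{(b,i)},C^{m-1}\bigr)\Bigr]\ \ge\ \frac{\delta(C)^{m-1}}{6}\cdot\delta(M,C^m).
\end{equation}
In particular, since $C^m|_{(b,i)}\subseteq C^{m-1}$,
\[
\rho^{\D}(C^m)\ \ge\ \frac{\delta(C)^{m-1}}{6}\ \ge\ \frac{\delta(C)^m}{2m^2}.
\]
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The exponent $m-1$ already appears in \cite{BS06,Vid11} for words with few conflicts. Here it holds for all words, because there is no second case to treat.

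As in \cite{BS06,Vid11}, composing plane testers gives local testability. The short derivation is in Section~\ref{sec:aux}.

\begin{corollary}\label{cor:ltc}
For every linear code $C\subseteq\F^n$ and every $m\ge3$, the code $C^m$ is an $(n^2,\sigma_m)$-strong LTC, where $\sigma_m=\prod_{t=3}^m\bigl(\delta(C)^{t-1}/6\bigr)$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminary notations}

We write a point of $[n]^m$ as $(i,j,z)$, where $i,j\in[n]$ and $z\in[n]^{m-2}$. For a word $X\in\F^{n^m}$, let $X_{ij}$ be the word $z\mapsto X(i,j,z)$.

Call a word \emph{$b$-decoded} if all its $(b,i)$-planes belong to $C^{m-1}$. Equivalently, all its lines in directions other than $b$ belong to $C$.

\subsection{The proof itself}

The theorem follows from the next lemma by the triangle inequality.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $m\ge3$, and let $X,Y,Z\in\F^{n^m}$ be $1$-decoded, $2$-decoded and $3$-decoded, respectively. Then
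\[
\delta(Y,C^m)\ \le\ \frac{\delta(X,Z)+\delta(Y,Z)}{\delta(C)^{m-1}}.
\]
\end{lemma}

The lemma is proved in Section~\ref{sec:lemma}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $b\in[k]$, replace each $(b,i)$-plane of $M$ by a nearest codeword of $C^{m-1}$. This gives a $b$-decoded word $M_b$. Let $\epsilon_b=\delta(M,M_b)$. The left side of \eqref{eq:main} is the average $\epsilon$ of $\epsilon_1,\dots,\epsilon_k$. Permute the first $k$ axes so that $\epsilon_1,\epsilon_2,\epsilon_3$ are the three smallest of these numbers; their sum is then at most $3\epsilon$. Lemma~\ref{lem:main}, applied to $M_1,M_2,M_3$, gives
\[
\delta(M,C^m)\ \le\ \epsilon_2+\frac{(\epsilon_1+\epsilon_3)+(\epsilon_2+\epsilon_3)}{\delta(C)^{m-1}}
\ \le\ \frac{2(\epsilon_1+\epsilon_2+\epsilon_3)}{\delta(C)^{m-1}}
\ \le\ \frac{6\epsilon}{\delta(C)^{m-1}}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Main Lemma~\ref{lem:main}}\label{sec:lemma}

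\begin{proof}
Let $d=\Delta(C)$, and for $i,j\in[n]$ put
\[
\alpha_i=\Delta\bigl(X|_{(1,i)},Z|_{(1,i)}\bigr),\qquad
\beta_j=\Delta\bigl(Y|_{(2,j)},Z|_{(2,j)}\bigr).
\]

\medskip\noindent\emph{Counting.} We claim that
\begin{equation}\label{eq:conflict}
X_{ij}\ne Y_{ij}\quad\Longrightarrow\quad\alpha_i+\beta_j\ge d^{m-1}.
\end{equation}
Both $X_{ij}$ and $Y_{ij}$ lie in $C^{m-2}$, so if they are distinct they differ at $d^{m-2}$ or more values of $z$. For each such $z$, the word $Z$ differs at $(i,j,z)$ from $X$ or from $Y$. Hence $Z$ and $X$ are distinct codewords of $C$ on the line $(i,\cdot,z)$, or $Z$ and $Y$ are distinct codewords of $C$ on the line $(\cdot,j,z)$. Either way, the line contributes at least $d$ to $\alpha_i+\beta_j$. Lines with different $z$ are disjoint, and \eqref{eq:conflict} follows.

\medskip\noindent\emph{Re-encoding.} List the coordinates $i\in[n]$ in nondecreasing order of $\alpha_i$, and take a generator matrix of $C$ in reduced row echelon form with respect to this order. Let $P\subseteq[n]$ be the set of pivots, and let $g_p$ be the row with pivot $p$. Then $c=\sum_{p\in P}c(p)\,g_p$ for every $c\in C$. Since a row vanishes before its pivot, $g_p(i)\ne0$ implies $\alpha_p\le\alpha_i$. Define
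\[
W(i,j,z)=\sum_{p\in P}g_p(i)\,X(p,j,z).
\]
The lines of $W$ in direction $1$ are linear combinations of the $g_p$. Its lines in any other direction are linear combinations of lines of $X$ in that direction. So $W\in C^m$.

The lines of $Y$ in direction $1$ belong to $C$, so $Y(i,j,z)=\sum_{p\in P}g_p(i)\,Y(p,j,z)$. Subtracting,
\begin{equation}\label{eq:identity}
W_{ij}-Y_{ij}=\sum_{p\in P}g_p(i)\,\bigl(X_{pj}-Y_{pj}\bigr).
\end{equation}
If $W_{ij}\ne Y_{ij}$, then some $p$ has $g_p(i)\ne0$ and $X_{pj}\ne Y_{pj}$, and \eqref{eq:conflict} gives
\[
\alpha_i+\beta_j\ \ge\ \alpha_p+\beta_j\ \ge\ d^{m-1}.
\]
By Markov's inequality, for uniformly random $i,j\in[n]$,
\[
\delta(Y,W)\ \le\ \Pr_{i,j}\bigl[W_{ij}\ne Y_{ij}\bigr]
\ \le\ \frac{\E_{i,j}[\alpha_i+\beta_j]}{d^{m-1}}
\ =\ \frac{n^{m-1}}{d^{m-1}}\bigl(\delta(X,Z)+\delta(Y,Z)\bigr).\qedhere
\]
\end{proof}

\section{Proof of the Auxiliary Corollary}\label{sec:aux}

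\begin{proof}[Proof of Corollary~\ref{cor:ltc}]
This is the composition argument of \cite{BS06}. Given $M\in\F^{n^m}$, choose a random plane, then a random plane of that plane, and so on, until a two-dimensional set $I$ of $n^2$ points remains. Applying \eqref{eq:main} in dimensions $m,m-1,\dots,3$ gives $\E_I\bigl[\delta(M|_I,C^2)\bigr]\ge\sigma_m\cdot\delta(M,C^m)$. The quantity $\delta(M|_I,C^2)$ is at most $1$, and it vanishes when $M|_I\in C^m|_I$. Hence $\Pr_I\bigl[M|_I\notin C^m|_I\bigr]\ge\sigma_m\cdot\delta(M,C^m)$.
\end{proof}

\end{document}
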